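\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TM}{\textsc{Temporal Matching}}
\newcommand{\tm}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{|\G|^{O(1)}}

\title{Tight Bounds for Temporal Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\Delta$-temporal matching is a set of edge appearances of a temporal graph in which no vertex is used twice within $\Delta$ consecutive time steps. Finding one of size $k$ is NP-hard. The problem can be solved in $\Delta^{O(\nu)}\cdot|\G|$ time, where $\nu$ is the vertex cover number of the underlying graph, and it has a kernel of size polynomial in $k+\Delta$. Zschoche asked whether $\Delta$ can be removed from this running time. It was also unknown whether it can be removed from the kernel.

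We answer both questions negatively, under standard assumptions. Even when the underlying graph is a subdivided star, the problem is XNLP-complete (hence W[$t$]-hard for all $t$) for the parameter $\nu$, and it has no polynomial kernel for the parameter $k$. We then determine how the complexity depends on $\Delta$. We give an algorithm with running time $2^{O(\nu)}(\Delta\cdot\min\{\Delta,\nu\})^{\nu}\poly$ and show that its exponent is optimal under the Strong Exponential Time Hypothesis (SETH). For $n$-vertex graphs and every fixed $\Delta\ge2$, we show that the best running time under SETH has base exactly $\Delta$. Finally, $\Delta$ can be removed if a small error is allowed, as a $(1-\varepsilon)$-approximation can be computed in $2^{O(\nu/\varepsilon)}\poly$ time.
\end{abstract}

\section{Introduction}

Maximum matching is a central problem of combinatorial optimization and a standard model for pairing up agents, machines, or communication partners. The classical formulation assumes that every possible pair is available at once and that every vertex is used only once.

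In a \emph{temporal graph}, each edge is available only at specified time steps, and it is natural to let a vertex be matched repeatedly as long as it rests in between. A \emph{$\Delta$-temporal matching} is a set of edge appearances in which any two that share an endpoint are at least $\Delta$ time steps apart. \TM{} asks for such a set of size $k$. It was introduced by Mertzios, Molter, Niedermeier, Zamaraev, and Zschoche~\cite{MMNZZ} and generalizes the $\gamma$-matching problem of Baste, Bui-Xuan, and Roux~\cite{BBR}. In scheduling terms, we must select jobs of equal length $\Delta$, each of which has a fixed start time and needs two specified machines.

This paper studies how the complexity of the problem depends on $\Delta$. Since $\Delta$ grows with the resolution at which time is measured, it can be large even in very small networks.

\subparagraph*{Known Results.}
Mertzios et al.~\cite{MMNZZ} proved that the problem is APX-hard for $\Delta=2$ and three time steps, and NP-hard for $\Delta=2$ when the underlying graph is a path. Juh\'asz and Madarasi~\cite{JM} proved NP-hardness for every $\Delta\ge2$ on trees in which each edge appears at most twice. Their trees have bounded depth, so constant treedepth does not help either. In all of these reductions the vertex cover number $\nu$ of the underlying graph is unbounded.

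On the algorithmic side, the problem is fixed-parameter tractable for the parameter $k$~\cite{MMNZZ}, and it has a kernel of size polynomial in $k+\Delta$~\cite{BBR,MMNZZ}. No kernel of size polynomial in $k$ alone was known. Mertzios et al.\ also gave an algorithm with running time $2^{O(\nu\Delta)}\poly$. Zschoche~\cite{Z} improved this to $\Delta^{O(\nu)}\cdot|\G|$, even when $\nu$ only bounds the vertex cover number within each window of $\Delta$ time steps. He left open whether the dependence on $\Delta$ can be eliminated. For $\gamma$-matching on $n$ vertices, an algorithm with running time $(\gamma+1)^n\poly$ is known~\cite{PNB}.

\subparagraph*{Contributions.}
We first answer Zschoche's question (Section~\ref{sec:hard}). \TM{} is XNLP-complete when parameterized by $\nu$, and even when parameterized by the number of vertices. Thus the dependence on $\Delta$ cannot be eliminated unless $\mathrm{FPT}=\mathrm{W}[t]$ for all $t$. The same construction shows that the problem has no polynomial kernel for $k$ unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. Both results hold on subdivided stars.

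We then determine the exponent hidden in $\Delta^{O(\nu)}$. Section~\ref{sec:algo} gives an algorithm whose running time is, up to a factor $2^{O(\nu)}\poly$,
\[
(\Delta\cdot\min\{\Delta,\nu\})^{\nu}.
\]
The exponent of $\Delta$ is therefore $2\nu$ for short windows and tends to $\nu$ for long ones. Section~\ref{sec:seth} shows that, under SETH, this is optimal for constant $\nu$ and whenever $\Delta$ is any fixed power of $\nu$. For constant $\Delta$, the base $\Delta^2$ is optimal up to an absolute constant factor. For the parameter $n$, we obtain the exact base for every $\Delta$.

Finally, Section~\ref{sec:approx} gives an approximation scheme whose exponential part does not depend on $\Delta$. Table~\ref{tab:results} lists the results.

\begin{table}[h]
\centering\small
\begin{tabular}{|l||l|l|}
\hline
Parameter & Upper bound & Lower bound\\\hline
$\nu$ or $n$ & in XNLP & XNLP-hard\\
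$\nu$ and $\Delta$ & $2^{O(\nu)}(\Delta\min\{\Delta,\nu\})^{\nu}$ & no $(\Delta\min\{\Delta,\nu\})^{(1-\varepsilon)\nu}$ (SETH)\\
$\nu$, fixed $\Delta$ & $(O(\Delta^2))^{\nu}$ & no $(\Delta^2-\varepsilon)^{\nu}$ (SETH)\\
$n$, fixed $\Delta$ & $\Delta^n$ & no $(\Delta-\varepsilon)^n$ (SETH)\\
$k$ & $2^{O(k)}$ & no polynomial kernel\\
$\nu$, ratio $1-\varepsilon$ & $2^{O(\nu/\varepsilon)}$ & \\\hline
\end{tabular}
\caption{Bounds proved in this paper. Polynomial factors are omitted.}\label{tab:results}
\end{table}

\subparagraph*{Further Related Work.}
Maximum temporal matchings can be approximated within $\Delta/(2\Delta-1)$~\cite{MMNZZ}, and there is a polynomial-time approximation scheme on trees~\cite{JM}. Multistage matching~\cite{GTW} is a different temporal model, in which one matching per time step is sought.

Other temporal problems that are W[1]-hard for the vertex cover number include \textsc{Temporally Disjoint Paths}~\cite{KMZ} and \textsc{Minimum Temporal Spanner}~\cite{CDMZ}. The reduction in~\cite{CDMZ} encodes a choice by the rank of a time label and enforces equality through two opposite inequalities. We use this device bit by bit in Lemma~\ref{lem:freeze}. Our reductions pass through the counter machines of Bodlaender, Groenland, Nederlof, and Swennenhuis~\cite{BGNS}. Repeating all tests until a monotone state stops changing is a technique of Lokshtanov, Marx, and Saurabh~\cite{LMS}. Our algorithms use color coding~\cite{AYZ,NSS} and the shifting technique~\cite{HM}; the latter was applied to temporal matchings in~\cite{MMNZZ,JM}.

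\section{Preliminaries and Problem Definition}\label{sec:prelim}

We write $[r]=\{1,\dots,r\}$ and take logarithms to base two. A \emph{temporal graph} $\G=(V,\E,T)$ has $n=|V|$ vertices and a set $\E$ of \emph{time edges} $(e,t)$ with $e\in\binom V2$ and $t\in[T]$. Its size is $|\G|=n+|\E|+T$. The edges that appear at time $t$ form the \emph{snapshot} at time $t$, and the union of all snapshots is the \emph{underlying graph}. Two distinct time edges $(e,t)$ and $(e',t')$ \emph{conflict} if $e\cap e'\ne\emptyset$ and $|t-t'|<\Delta$. A \emph{temporal matching} is a set of time edges without conflicts.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{\TM\smallskip\\
Input: A temporal graph $\G=(V,\E,T)$ and integers $\Delta$ and $k$.\\
Question: Does $\G$ have a temporal matching with at least $k$ time edges?}}
\medskip

We assume $2\le\Delta\le T$, as the other cases reduce to static matching. Let $\nu$ be the vertex cover number of the underlying graph. Let $\mu$ be the largest size of a matching in the union of $\Delta$ consecutive snapshots. Then $\mu\le\nu$, and the windowed vertex cover number of~\cite{Z} lies between $\mu$ and $\nu$. We prove upper bounds for $\mu$ and lower bounds for $\nu$, so both apply to all three parameters.

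Let $[\Delta]_0=\{0,\dots,\Delta-1\}$. For $a\in[\Delta]_0$, we write $\tm pa$ for the time step $(p-1)\Delta+1+a$, and call $p$ its \emph{period} and $a$ its \emph{offset}. The period of a time step $t$ is denoted by $p(t)$. The following is immediate from the definitions.

\begin{observation}\label{obs:offset}
Consider two distinct time edges with a common endpoint, at times $\tm pa$ and $\tm{p'}{a'}$ with $p\le p'$. They conflict if and only if $p'=p$, or $p'=p+1$ and $a'<a$.
\end{observation}

So if a vertex is covered in every period, then its offset behaves like a counter that can only increase. The next definition, a small extension of the machines in~\cite{BGNS}, describes the tests that we apply to such counters.

\begin{definition}[Program]
A \emph{program} consists of a set of counters with values in $[\Delta]_0$ and a nonempty sequence of $m$ checks. A \emph{check} of \emph{arity} $s\ge1$ is a set $\{(z_1,S_1),\dots,(z_s,S_s)\}$, where the $z_\ell$ are distinct counters and $S_\ell\subseteq[\Delta]_0$. It is \emph{elementary} if every $S_\ell$ is a singleton. An assignment $\varphi$ of values to the counters \emph{passes} the check if $\varphi(z_\ell)\notin S_\ell$ for some $\ell$.
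\begin{itemize}
\item A \emph{run} is a pointwise non-decreasing sequence of assignments $\varphi_1\le\dots\le\varphi_m$ such that $\varphi_j$ passes the $j$th check for all $j$.
\item A \emph{solution} is a single assignment that passes all checks.
\end{itemize}
\end{definition}

\begin{lemma}[Repetition]\label{lem:repeat}
Let $P$ be a program with $r$ counters, and let $P^*$ be obtained by repeating its sequence of checks $r\Delta$ times. Then $P^*$ has a run if and only if $P$ has a solution.
\end{lemma}
\begin{proof}
A solution of $P$ gives a constant run of $P^*$. In any run of $P^*$, the sum of the counters increases at most $r(\Delta-1)$ times. Hence the run is constant on one of the $r\Delta$ copies, which gives a solution of $P$.
\end{proof}

The class XNLP consists of the parameterized problems that can be solved nondeterministically in $f(\kappa)N^{O(1)}$ time and $f(\kappa)\log N$ space, for input size $N$, parameter $\kappa$, and a computable function $f$. An XNLP-hard problem is W[$t$]-hard for all $t$~\cite{BGNS}. SETH~\cite{IP} states that for every $\delta>0$ there is a $q$ such that $q$-SAT on $N$ variables cannot be solved in $2^{(1-\delta)N}N^{O(1)}$ time. For other standard notions, including the Exponential Time Hypothesis (ETH), see~\cite{book}. We use the following published results.

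\begin{description}
\item[(F1)] Deciding whether a program with elementary checks of arity at most two has a run, with $\Delta$ given in unary, is XNLP-complete under parameterized logspace reductions when parameterized by the number of counters. This is the problem \textsc{Accepting NNCCM} of~\cite{BGNS}.
\item[(F2)] Under ETH, \textsc{Multicolored Clique} with $\kappa$ colors and $N$ vertices cannot be solved in $f(\kappa)N^{o(\kappa)}$ time for any computable $f$~\cite{book}.
\item[(F3)] \textsc{Set Cover} parameterized by the size of the universe has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$~\cite{DLS}, and it is WK[1]-complete~\cite{HKSWW}.
\item[(F4)] Under SETH, for all $\Delta\ge2$ and $\delta\in(0,1)$ there is a $q$ such that constraint satisfaction problems with $N$ variables, domain size $\Delta$, and arity at most $q$ cannot be solved in $(\Delta-\delta)^NN^{O(1)}$ time~\cite{Lampis}.
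\item[(F5)] Given a set $U$ and an integer $s$, one can compute in $2^{O(s)}|U|^{O(1)}$ time a family of $2^{O(s)}\log|U|$ maps $U\to[s]$ such that for every set of at most $s$ elements, some map is injective on it~\cite{NSS}.
\end{description}

\section{Hardness for Subdivided Stars}\label{sec:hard}

This section proves the two theorems below. By a \emph{subdivided star} we mean a star in which each edge is subdivided once.

\begin{theorem}\label{thm:xnlp}
\TM{} is XNLP-complete when parameterized by $\nu$ or by $n$, even if the underlying graph is a subdivided star. Under ETH, it cannot be solved on such graphs in $f(n)|\G|^{o(n)}$ time for any computable function $f$.
\end{theorem}

\begin{theorem}\label{thm:kernel}
Unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, \TM{} has no kernel of size polynomial in $k+n+\log\Delta$, even if the underlying graph is a subdivided star. It is WK[1]-hard for this parameter.
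\end{theorem}

Both follow from one reduction, which turns a program with $r$ counters and $m$ checks of arity at most $q$, where $q\ge2$, into an instance $(\G,\Delta,k)$. Informally, each counter is a vertex that must be covered in every period, and its value is the offset at which it is covered. The vertex is usually matched to a private leaf. During a check, the leaf is unavailable at the offsets that the check mentions, and the vertex must then use a shared helper. A check of arity $s$ has only $s-1$ helpers, so one of its counters has to avoid its set.

\subparagraph{Counter gadgets.}
Create vertices $u_z$ and $w_z$ for each counter $z$, and \emph{helpers} $h_1,\dots,h_{q-1}$. Let $T=2m\Delta$. For all $z$ and $\ell$, let the edges $u_zw_z$ and $u_zh_\ell$ initially appear at every time step.

\subparagraph{Check gadgets.}
For each $j\in[m]$, let $\{(z_1,S_1),\dots,(z_s,S_s)\}$ be the $j$th check, and delete the following time edges from period $2j$:
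\begin{itemize}
\item for every $\ell\in[s]$, the appearances of $u_{z_\ell}w_{z_\ell}$ whose offset is in $S_\ell$;
\item all time edges incident with $h_s,\dots,h_{q-1}$.
\end{itemize}

\subparagraph{Budget.}
Let $k=2mr$.

\medskip
The vertices $u_z$ form a vertex cover and the edges $u_zw_z$ form a matching, so $\nu=r$. Moreover, $n=2r+q-1$ and $|\G|=O(rqm\Delta)$. For $q=2$, the underlying graph is a subdivided star with center $h_1$.

\begin{lemma}[Completeness]\label{lem:complete}
If the program has a run, then $\G$ has a temporal matching of size $k$.
\end{lemma}
\begin{proof}
Let $\varphi_1\le\dots\le\varphi_m$ be a run. We cover each $u_z$ at offset $\varphi_j(z)$ in periods $2j-1$ and $2j$, using the edge $u_zw_z$ whenever it is present. It can only be missing in period $2j$. Since $\varphi_j$ passes the $j$th check, say of arity $s$, it is missing for at most $s-1$ counters. We match their vertices to distinct helpers among $h_1,\dots,h_{s-1}$.

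This selects $2mr$ time edges. Each $u_z$ and each $w_z$ is covered at most once per period, with non-decreasing offsets. Each helper is covered at most once per period, and only in even periods. By Observation~\ref{obs:offset}, there is no conflict.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\G$ has a temporal matching of size at least $k$, then the program has a run.
\end{lemma}
\begin{proof}
Every time edge contains exactly one vertex $u_z$, and each $u_z$ is covered at most once in each of the $2m$ periods. Hence each $u_z$ is covered exactly once in every period. By Observation~\ref{obs:offset}, its offsets are non-decreasing. Let $\varphi_j(z)$ be its offset in period $2j$.

Suppose that $\varphi_j$ does not pass the $j$th check, and let $s$ be the arity of this check. Then $s$ vertices are matched to $h_1,\dots,h_{s-1}$ in period $2j$. This is impossible, as each helper is covered at most once per period.
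\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xnlp}]
For membership, guess the time edges of a temporal matching in chronological order. Store their number and those chosen in the last $\Delta$ time steps. The stored edges form a matching of size at most $\nu$, so $O(\nu\log|\G|)$ space suffices.

For hardness, apply the reduction with $q=2$ to the problem in (F1). It can be computed in logarithmic space, and $n=2r+1$. Lemmas~\ref{lem:complete} and~\ref{lem:sound} show that it is correct.

For the last claim, take an instance of \textsc{Multicolored Clique} with $\kappa\ge2$ colors, and pad all color classes with isolated vertices to a common size $\Delta$. Use one counter per color, whose value names a vertex of that color. Add one check for each non-adjacent pair of vertices with different colors. The solutions of this program are exactly the multicolored cliques. Lemma~\ref{lem:repeat} and the reduction give an equivalent instance of polynomial size with $n=2\kappa+1$, and the claim follows from (F2).
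\end{proof}

Repetition is too expensive for Theorem~\ref{thm:kernel}, because it multiplies $k$ by more than $\Delta$. The next lemma keeps the counters constant using only $O(\log\Delta)$ additional checks per counter. It reads the bits of a counter from the most significant one down before the original checks, and reads them again in reverse order afterwards. Monotonicity gives one inequality between the two readings of a bit, and an auxiliary counter gives the other.

\begin{lemma}[Freezing]\label{lem:freeze}
Let $P$ be a program with $r$ counters and $m$ checks of arity at most two, and let $b=\lceil\log\Delta\rceil$. In time polynomial in $r+m+\Delta$, one can compute a program $P'$ with $r(b+1)$ counters and $m+2rb$ checks of arity at most two, such that $P'$ has a run if and only if $P$ has a solution.
\end{lemma}
\begin{proof}
Write the values with $b$ bits, the first being the most significant. Let $B_i^0$ and $B_i^1$ be the sets of values in $[\Delta]_0$ whose $i$th bit is $0$ and $1$, respectively. For each counter $z$ of $P$ and each $i\in[b]$, add a counter $z^i$ and define the \emph{opening} and \emph{closing} checks
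\[
O_{z,i}=\{(z,B_i^0),\,(z^i,\{0\})\},\qquad
C_{z,i}=\{(z,B_i^1),\,(z^i,[\Delta]_0\setminus\{0\})\}.
\]
The program $P'$ lists the opening checks by increasing $i$, then the checks of $P$, and then the closing checks by decreasing $i$.

Given a solution $\varphi$ of $P$, set $z^i$ to $1$ if $\varphi(z)\in B_i^0$ and to $0$ otherwise. The resulting assignment passes all checks of $P'$, so it gives a constant run.

Conversely, consider a run of $P'$ and a counter $z$ of $P$. Let $a_i$ and $a_i'$ be the values of $z$ at $O_{z,i}$ and $C_{z,i}$. Then
\[
a_1\le\dots\le a_b\le a_b'\le\dots\le a_1'.
\]
We show by induction on $i$ that $a_i$ and $a_i'$ agree in their first $i$ bits. They agree in the first $i-1$ bits. This is vacuous for $i=1$, and for $i>1$ it holds because both lie between $a_{i-1}$ and $a_{i-1}'$, which share these bits. If they differ in bit $i$, then $a_i\le a_i'$ implies $a_i\in B_i^0$ and $a_i'\in B_i^1$. To pass $O_{z,i}$, the counter $z^i$ must be positive. It is then still positive at $C_{z,i}$, so this check is not passed, a contradiction.

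Hence $a_b=a_b'$. Every counter of $P$ is therefore constant during the checks of $P$, and these values form a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Consider a \textsc{Set Cover} instance with universe $[N]$, a family $\mathcal F$ of distinct sets, and a budget $\kappa\in[N]$. Let $\Delta=\max\{|\mathcal F|,N+1\}\le2^N$. List the family as $F_0,\dots,F_{\Delta-1}$, padding it with empty sets if necessary.

We use counters $x_1,\dots,x_\kappa$, which select sets, and counters $y_1,\dots,y_N$, which point to the selected set that covers each element. For every element $e\in[N]$, add the check $\{(y_e,\{\kappa,\dots,\Delta-1\})\}$ and, for every $i\in[\kappa]$, the check
\[
\bigl\{(y_e,\{i-1\}),\ (x_i,\{a\in[\Delta]_0: e\notin F_a\})\bigr\}.
\]
This program has a solution if and only if at most $\kappa$ sets of $\mathcal F$ cover $[N]$. It has $O(N)$ counters and $O(N^2)$ checks.

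Since $\lceil\log\Delta\rceil\le N$, Lemma~\ref{lem:freeze} yields a program with $O(N^2)$ counters and $O(N^2)$ checks. The reduction with $q=2$ turns it into an instance on a subdivided star with $n=O(N^2)$ and $k=O(N^4)$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, this is a polynomial parameter transformation. As both problems are NP-complete, it transfers the kernel lower bound~\cite{BTY}, and the theorem follows from (F3).
\end{proof}

\section{Algorithms for Vertex Cover Number and Number of Vertices}\label{sec:algo}

We now turn to exact algorithms. Section~\ref{sec:seth} gives lower bounds for both of the following running times.

\begin{theorem}\label{thm:algo}
\TM{} can be solved in $2^{O(\mu)}(\Delta\cdot\min\{\Delta,\mu\})^{\mu}\poly$ time, and also in $\Delta^n\poly$ time.
\end{theorem}

The first algorithm scans the time edges chronologically. It cannot afford to remember which vertices are currently resting, so it remembers only their colors under a suitable coloring. No single coloring with few colors works for the whole lifetime, so a new one is guessed in each period.

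We compute $\mu$ with a static matching algorithm and assume $\mu\ge1$. Let $\mathcal H$ be the family of maps $V\to[4\mu]$ given by (F5).

\begin{definition}[Safe set]
Let $(\chi_p)_{p\ge0}$ be a sequence of maps from $\mathcal H$. A set $M$ of time edges is \emph{safe} for this sequence if the following hold.
\begin{itemize}
\item For every $(e,t)\in M$, the map $\chi_{p(t)}$ is injective on $e$.
\item For all distinct $(e',t'),(e,t)\in M$ with $t'\le t<t'+\Delta$, we have $\chi_{p(t')}(e')\cap\chi_{p(t')}(e)=\emptyset$.
\end{itemize}
The \emph{trace} of $M$ at time $t$ is the set of all pairs $(t',c)$ such that $t-\Delta<t'\le t$ and $c\in\chi_{p(t')}(e')$ for some $(e',t')\in M$.
\end{definition}

\begin{lemma}\label{lem:safe}
A set of time edges is a temporal matching if and only if it is safe for some sequence.
\end{lemma}
\begin{proof}
Two conflicting time edges share a vertex, and hence a color under every map. So a safe set has no conflicts. Conversely, a temporal matching has at most $\mu$ time edges in each period. Choose $\chi_p$ to be injective on the at most $4\mu$ vertices that it covers in periods $p$ and $p+1$. If $t'\le t<t'+\Delta$, then $p(t)\in\{p(t'),p(t')+1\}$, and the two edges are disjoint. Both conditions follow.
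\end{proof}

\begin{algorithm}\label{alg:main}
Maintain a table of \emph{states} $(\chi^-,\chi,\tau)$ with integer values. Here $\chi^-$ and $\chi$ are the maps of the previous and the current period, and $\tau$ is a trace. If a state is generated several times, keep its largest value. Start with all states $(\chi^-,\chi,\emptyset)$, each of value $0$. For $t=1,\dots,T$, do the following.
\begin{enumerate}
\item Remove the pairs with time $t-\Delta$ from every trace.
\item If $t$ has offset $0$, replace each state $(\chi^-,\chi,\tau)$ by the states $(\chi,\chi^+,\tau)$ for all $\chi^+\in\mathcal H$, with the same value.
\item Scan the time edges $(e,t)$ one by one. A state $(\chi^-,\chi,\tau)$ \emph{accepts} $(e,t)$ if $\chi$ is injective on $e$ and there is no pair $(t',c)\in\tau$ such that either $p(t')=p(t)$ and $c\in\chi(e)$, or $p(t')=p(t)-1$ and $c\in\chi^-(e)$. For each accepting state, also generate $(\chi^-,\chi,\tau\cup(\{t\}\times\chi(e)))$, with value larger by one.
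\end{enumerate}
Output YES if and only if some final state has value at least $k$.
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} is correct.
\end{lemma}
\begin{proof}
We claim that the value of $(\chi^-,\chi,\tau)$ is always the largest size of a set of scanned time edges that has trace $\tau$ and is safe for a sequence whose previous and current maps are $\chi^-$ and $\chi$. States without such a set are absent.

Step~1 updates the traces to the new time. In Step~2, all remaining pairs belong to the period that has just ended, so the older map is no longer needed. The map of the new period is unconstrained, since no time edge of that period has been scanned. In Step~3, a safe set remains safe after adding $(e,t)$ exactly when its state accepts $(e,t)$. The claim follows by induction, and Lemma~\ref{lem:safe} completes the proof.
\end{proof}

\begin{lemma}\label{lem:time}
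Algorithm~\ref{alg:main} runs in $2^{O(\mu)}(\Delta\cdot\min\{\Delta,\mu\})^{\mu}\poly$ time.
\end{lemma}
\begin{proof}
We count the traces at a fixed time $t$, and write $p=p(t)$. By Lemma~\ref{lem:safe}, a trace comes from $j\le\mu$ time edges and has $2j$ elements. In a safe set, the vertices covered in one period have distinct colors. So the map $(t',c)\mapsto(p(t'),c)$ is injective on the trace. Its image is a subset of $\{p-1,p\}\times[4\mu]$, for which there are at most $2^{8\mu}$ choices.

The trace is determined by this image and by one of $\Delta$ times for each element. There are at most $\Delta^{2\mu}$ choices for these times. The elements can also be grouped into $j$ pairs with equal times. There are at most $(2\mu)^\mu$ such groupings, so there are at most $(2\mu)^\mu\Delta^\mu$ choices for the times. In total, there are at most $2^{9\mu}(\Delta\cdot\min\{\Delta,\mu\})^\mu$ traces. The maps contribute a factor $|\mathcal H|^{O(1)}=2^{O(\mu)}\poly$, and every operation on a state takes polynomial time.
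\end{proof}

The second running time comes from a direct dynamic program.

\begin{lemma}\label{lem:n}
\TM{} can be solved in $\Delta^n\poly$ time.
\end{lemma}
\begin{proof}
For $\rho\colon V\to[\Delta]_0$, let $A_t(\rho)$ be the largest size of a temporal matching that covers each vertex $v$ only at times up to $t-\rho(v)$. Let $U=\rho^{-1}(0)$. Let $B_t(\rho)$ be the same maximum over the matchings that also cover all of $U$ at time $t$, or $-\infty$ if there are none. Then $A_0\equiv0$, and the optimum is $A_T(0,\dots,0)$.

If the snapshot at time $t$ has no perfect matching on $U$, then $B_t(\rho)=-\infty$. Otherwise,
\[
B_t(\rho)=|U|/2+A_{t-1}(\rho'),
\]
where $\rho'(v)=\Delta-1$ for $v\in U$ and $\rho'(v)=\rho(v)-1$ for $v\notin U$.

Moreover, $A_t(\rho)=\max_{\sigma\ge\rho}B_t(\sigma)$. Indeed, a matching counted by $B_t(\sigma)$ with $\sigma\ge\rho$ is counted by $A_t(\rho)$. Conversely, a matching counted by $A_t(\rho)$ is counted by $B_t(\sigma)$, where $\sigma(v)=0$ if $v$ is covered at time $t$, and $\sigma(v)=\max\{\rho(v),1\}$ otherwise. Hence $A_t(\rho)$ is the maximum of $B_t(\rho)$ and the at most $n$ entries of $A_t$ obtained by increasing one coordinate of $\rho$ by one. Each of the $2T\Delta^n$ entries thus takes polynomial time.
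\end{proof}

Lemmas~\ref{lem:correct}, \ref{lem:time}, and~\ref{lem:n} together prove Theorem~\ref{thm:algo}.

\section{Lower Bounds under SETH}\label{sec:seth}

We show that the exponents in Theorem~\ref{thm:algo} cannot be improved.

\begin{theorem}\label{thm:seth}
Assume SETH and let $\varepsilon\in(0,1)$. Then \TM{} cannot be solved
\begin{enumerate}
\item[(a)] in $f(\nu)\Delta^{(1-\varepsilon)\nu}\poly$ time, for any function $f$;
\item[(b)] in $(\Delta-\varepsilon)^n\poly$ time or in $(\Delta^2-\varepsilon)^\nu\poly$ time, for any fixed $\Delta\ge2$;
\item[(c)] in $(\Delta\cdot\min\{\Delta,\nu\})^{(1-\varepsilon)\nu}\poly$ time on instances with $\nu^\alpha/4\le\Delta\le\nu^\alpha$, for any fixed rational $\alpha>0$.
\end{enumerate}
\end{theorem}

The reduction of Section~\ref{sec:hard} suffices for part~(a). It stores one counter per vertex of the cover, and parts~(b) and~(c) need two. Informally, we replace the private leaves by a complete bipartite graph, so that the vertices on both sides carry their own offsets. This has two costs. Both sides must use every offset equally often, which we arrange by adding a few dummy counters. Also, a check must inspect a vertex without leaving its partner unmatched, which we achieve with a proxy that takes over the edges of the inspected vertex.

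\subparagraph{Notation.}
Let $P$ be a program whose checks are elementary and have arity at most $q$, and whose counters are split into sets $L$ and $R$ of size $r$ each. An assignment is \emph{balanced} if every value is taken by equally many counters of $L$ and of $R$. Let $P^*$ be the repeated program of Lemma~\ref{lem:repeat}. Let $m$ be its number of checks and $s_j$ the arity of its $j$th check. We construct an instance $(\G,\Delta,k)$ as follows.

\subparagraph{Base edges.}
The vertices are the counters in $L\cup R$, \emph{connectors} $x_1,\dots,x_q$, \emph{proxies} $y_1,\dots,y_q$, and a vertex $c$. Let $T=3m\Delta$. Initially, every edge between $L$ and $R$ appears at every time step. These are the \emph{base edges}.

\subparagraph{Check gadgets.}
Let $\{(z_\ell,\{a_\ell\}):\ell\in[s_j]\}$ be the $j$th check. For each $\ell\in[s_j]$, let $t_\ell=\tm{3j-1}{a_\ell}$, and do the following.
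\begin{itemize}
\item In every base edge at time $t_\ell$ that contains $z_\ell$, replace $z_\ell$ by $y_\ell$. The result is still called a base edge, and it may have both endpoints replaced.
\item Add the \emph{detour edge} $(z_\ell x_\ell,\,t_\ell)$, the \emph{idle edge} $(x_\ell y_\ell,\,t_\ell-1)$, and the \emph{witness edge} $(cx_\ell,\,t_\ell-1+\Delta)$.
\end{itemize}

\subparagraph{Budget.}
Let $k=3mr+\sum_{j=1}^m(s_j+1)$.

\medskip
The construction takes time polynomial in $|P|+\Delta+q$. The set $L$ together with the connectors and proxies is a vertex cover, and the first snapshot contains $K_{r,r}$. Therefore
\begin{equation}\label{eq:size}
r\le\nu\le r+2q\qquad\text{and}\qquad n=2r+2q+1.
\end{equation}
The time edges of the $j$th check at connectors, proxies, and $c$ lie between times $(3j-2)\Delta$ and $3j\Delta-1$. So time edges of different checks never conflict at these vertices.

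\begin{lemma}[Tight budget]\label{lem:budget}
A temporal matching of size at least $k$ covers every counter exactly once in every period, and it contains a witness edge of every check.
\end{lemma}
\begin{proof}
Let $\E_p$ consist of the base edges of period $p$ and, if $p=3j-1$, the detour and idle edges of the $j$th check. Let $W_j$ be the set of witness edges of the $j$th check. These sets partition $\E$.

Any two members of $\E_p$ with a common endpoint conflict. At a counter, both lie in period $p$. At $x_\ell$ or $y_\ell$, both have time $t_\ell-1$ or $t_\ell$, and $\Delta\ge2$. Hence a temporal matching has at most $r+s_j$ time edges in $\E_{3j-1}$, which touches only $2r+2s_j$ vertices, and at most $r$ in every other $\E_p$. The members of $W_j$ contain $c$ and are less than $\Delta$ apart, so at most one of them is used.

These bounds sum to $k$, so all of them are attained. In particular, every counter is covered exactly once by $\E_p$, and the time edges of $\E_p$ at a counter are exactly its time edges in period $p$.
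\end{proof}

\begin{lemma}[Completeness]\label{lem:complete2}
If $P$ has a balanced solution, then $\G$ has a temporal matching of size $k$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a balanced solution. Pair the counters of $L$ with those of $R$ so that paired counters have equal values. In every period, select for each pair the base edge that stems from this pair at the offset given by their value.

For the $j$th check and each $\ell\in[s_j]$, add one more time edge. If $\varphi(z_\ell)=a_\ell$, then the selected base edge contains $y_\ell$ in place of $z_\ell$, and we add the detour edge. Otherwise, we add the idle edge. Since $\varphi$ passes the check, the second case occurs for some $\ell$. We add the witness edge for one such $\ell$. This selects $k$ time edges in total.

Every counter $z$ is covered once per period, always at offset $\varphi(z)$. Within one check, $c$ and each proxy are covered at most once. Each connector is covered at most once or is covered at two times exactly $\Delta$ apart. So there is no conflict.
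\end{proof}

\begin{lemma}[Soundness]\label{lem:sound2}
If $\G$ has a temporal matching of size at least $k$, then $P$ has a solution.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:budget} and Observation~\ref{obs:offset}, every counter has a non-decreasing sequence of offsets. Let $\varphi_j(z)$ be the offset of $z$ in period $3j-1$. The matching contains a witness edge $(cx_\ell,t_\ell-1+\Delta)$ of the $j$th check. This conflicts with the detour edge $(z_\ell x_\ell,t_\ell)$, which is the only time edge at $z_\ell$ at time $t_\ell$. Hence $\varphi_j(z_\ell)\ne a_\ell$. So $\varphi_1,\dots,\varphi_m$ is a run of $P^*$, and Lemma~\ref{lem:repeat} applies.
\end{proof}

It remains to make an unknown solution balanced. We do this with a small family of partitions that is pairwise independent.

\begin{lemma}[Balancing]\label{lem:balance}
Let $X$ be a set of $M\ge1$ counters, let $D\ge1$ be an integer, and let $r=\lceil(M+\sqrt{MD})/2\rceil$. In time polynomial in $M+D$, one can compute at most $2M$ pairs $(L,R)$ of disjoint sets of size $r$, where $L\cup R$ consists of $X$ and new counters, such that the following holds. Every assignment $\varphi\colon X\to[D]_0$ extends, for one of these pairs, to a balanced assignment $L\cup R\to[D]_0$.
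\end{lemma}
\begin{proof}
Identify the counters with distinct vectors in $\mathbb F_2^b$, where $b=\lceil\log M\rceil$. For each of the $2^b\le2M$ vectors $w\in\mathbb F_2^b$, let $\sigma_w(x)=(-1)^{w\cdot x}$. Put $x$ into $L$ if $\sigma_w(x)=1$ and into $R$ otherwise. Discard $w$ if one side has more than $r$ counters. Otherwise, fill both sides up to size $r$ with new counters.

Fix $\varphi$, and choose $w\in\mathbb F_2^b$ uniformly at random. Let $M_a$ be the number of counters of $X$ with value $a$, and let $\ell_a$ and $r_a$ be the numbers of them in $L$ and $R$. For $x\ne x'$, we have $\mathbb E[\sigma_w(x)\sigma_w(x')]=0$, and therefore $\mathbb E[(\ell_a-r_a)^2]=M_a$. By the Cauchy--Schwarz inequality,
\[
\mathbb E\Bigl[\sum_a|\ell_a-r_a|\Bigr]\le\sum_a\sqrt{M_a}\le\sqrt{MD}.
\]
So for some $w$,
\[
\sum_a\max\{\ell_a,r_a\}=\frac12\Bigl(M+\sum_a|\ell_a-r_a|\Bigr)\le r.
\]
This $w$ is not discarded. Assign values to new counters until each value $a$ occurs $\max\{\ell_a,r_a\}$ times on each side. Equally many new counters remain on both sides, and we set them to $0$.
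\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seth}]
We may assume that $\varepsilon$ is rational. Throughout, $q\ge2$ is an arbitrary constant, and polynomial factors in $N$ may depend on $q$.

\emph{Part (a).} Suppose that there is an algorithm with running time $f(\nu)\Delta^{(1-\varepsilon)\nu}|\G|^{\gamma}$, and fix an integer $r\ge4\gamma/\varepsilon$. Given a $q$-CNF formula on $N$ variables, split the variables into $r$ groups of size at most $\lceil N/r\rceil$, and let $\Delta=2^{\lceil N/r\rceil}$. Use one counter per group, whose bits are the truth values of that group. Each clause becomes a check of arity at most $q$. For each group that meets the clause, the check lists the values that falsify all literals of the clause in this group. The program has a solution if and only if the formula is satisfiable.

Lemma~\ref{lem:repeat} and the reduction of Section~\ref{sec:hard} give an equivalent instance with $\nu=r$ and $|\G|\le\Delta^2N^{O(1)}$. It is solved in time $\Delta^{(1-\varepsilon)r+2\gamma}N^{O(1)}\le2^{(1-\varepsilon/2)N}N^{O(1)}$. As this holds for all $q$, it contradicts SETH.

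\emph{Part (b).} Suppose that one of the two algorithms exists. Choose $\delta\in(0,\varepsilon]$ with $\Delta^2-\varepsilon\le(\Delta-\delta)^2$. Given a constraint satisfaction problem with $N$ variables, domain $[\Delta]_0$, and arity at most $q$, use one counter per variable and one elementary check per forbidden tuple. Apply Lemma~\ref{lem:balance} with $M=N$ and $D=\Delta$, so that $2r=N+O(\sqrt N)$. Build the instance of this section for each pair $(L,R)$.

By Lemmas~\ref{lem:complete2} and~\ref{lem:sound2}, the input is satisfiable if and only if one of these at most $2N$ instances is a yes-instance. By~\eqref{eq:size}, either algorithm decides all of them in time
\[
(\Delta-\delta)^{2r+4q}N^{O(1)}\le(\Delta-\delta/2)^NN^{O(1)}.
\]
As this holds for all $q$, it contradicts (F4).

\emph{Part (c).} Suppose that such an algorithm exists, and let $\beta=(1-\varepsilon/2)\min\{\alpha,1\}<1$. Given a $q$-CNF formula on $N$ variables, let $K$ be the least integer with $K(d+e)\ge N$, where $d=\lfloor\beta\log K\rfloor$ and $e=\lfloor\alpha\log K\rfloor$. Then $d\le e$ and
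\[
N=(1+o(1))(\alpha+\beta)K\log K.
\]
Let $\Delta=2^e$. We call the $d$ low bits of a value its \emph{coarse part} and the other $e-d$ bits its \emph{fine part}. Split the variables into $2K$ coarse groups of size at most $d$ and $K$ fine groups of size at most $e-d$. This is possible because $2Kd+K(e-d)\ge N$.

Create one counter for each coarse group, and let its coarse part encode that group. Apply Lemma~\ref{lem:balance} with $M=2K$ and $D=2^d\le K^\beta$, which gives $K\le r\le(1+o(1))K$. For each pair $(L,R)$, assign the fine groups to $K$ distinct counters of $L$, whose fine parts encode them. Each clause now depends on at most $q$ counters, so it is expressed by at most $\Delta^q$ elementary checks. Build the instance of this section for each of the resulting programs.

A solution of any of these programs satisfies the formula. Conversely, a satisfying assignment determines the coarse parts of the $2K$ original counters. For one pair $(L,R)$, they extend to a balanced choice of all coarse parts. Match $L$ with $R$ so that matched counters have equal coarse parts. Set the fine parts in $L$ according to the satisfying assignment, with unused bits equal to $0$, and copy them to the matched counters in $R$. This is a balanced solution. By Lemmas~\ref{lem:complete2} and~\ref{lem:sound2}, the formula is satisfiable if and only if one of the at most $4K$ instances is a yes-instance.

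Each instance has size $N^{O(1)}$, and $K\le\nu\le(1+o(1))K$ by~\eqref{eq:size}. As $K^\alpha/2<\Delta\le K^\alpha$, we have $\nu^\alpha/4\le\Delta\le\nu^\alpha$ for large $N$. Since $\alpha+\beta\ge(1-\varepsilon/2)(\alpha+\min\{\alpha,1\})$, we get
\begin{align*}
(1-\varepsilon)\,\nu\log(\Delta\cdot\min\{\Delta,\nu\})
&=(1-\varepsilon+o(1))(\alpha+\min\{\alpha,1\})K\log K\\
&\le\Bigl(\frac{1-\varepsilon}{1-\varepsilon/2}+o(1)\Bigr)N.
\end{align*}
The fraction is smaller than $1-\varepsilon/2$. So $q$-SAT is solved in $2^{(1-\varepsilon/2)N}N^{O(1)}$ time for all $q$, which contradicts SETH.
\end{proof}

\section{Approximation Scheme for Vertex Cover Number}\label{sec:approx}

Our lower bounds rely on a budget that leaves no slack over a very large number of periods. The last result shows that the dependence on $\Delta$ disappears once a small error is allowed.

\begin{theorem}\label{thm:approx}
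For every $\varepsilon\in(0,1)$, a temporal matching whose size is at least $1-\varepsilon$ times the optimum can be computed in $2^{O(\mu/\varepsilon)}\poly$ time.
\end{theorem}

We need an algorithm that is single-exponential in the solution size. It scans the time edges by offset rather than by time, which makes it unnecessary to remember any offsets.

\begin{lemma}\label{lem:k}
A temporal matching of size $k$ can be found, if one exists, in $2^{O(k)}\poly$ time.
\end{lemma}
\begin{proof}
For a time edge $x=(e,\tm pa)$, let $H(x)=e\times\{p\}$ and $H^+(x)=e\times\{p,p+1\}$. Sort the time edges by offset, breaking ties by period and then arbitrarily. We claim that if $x$ precedes $y$, then they conflict if and only if $H(x)\cap H^+(y)\ne\emptyset$.

Neither condition holds if the edges are disjoint or their periods differ by at least two. So assume that they share an endpoint, and apply Observation~\ref{obs:offset}. If their periods are equal, then both conditions hold. If $x$ is one period later than $y$, then $x$ has a strictly smaller offset, and both conditions hold. If $x$ is one period earlier than $y$, then its offset is at most that of $y$, and neither condition holds. This proves the claim.

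Use (F5) to color $V\times[\lceil T/\Delta\rceil+1]$ with $4k$ colors. For each coloring, scan the time edges in sorted order. For every $j\le k$ and $C\subseteq[4k]$, store one set of $j$ time edges whose sets $H(\cdot)$ use exactly the colors in $C$, if such a set has been generated. Start with the empty set. A stored set is extended by $y$ if no element of $H^+(y)$ has a color in $C$.

By the claim, every generated set is a temporal matching. Conversely, let $M$ be a temporal matching of size $k$. Some coloring is injective on the at most $4k$ elements of $\bigcup_{y\in M}H^+(y)$. For this coloring, the claim and induction show that the entry $(j,C)$ of every prefix of $M$ gets filled. So a set of size $k$ is found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\lambda=\lceil1/\varepsilon\rceil$. For each residue $i$ modulo $\lambda$, delete all time edges whose period is congruent to $i$. The remaining time edges form blocks of fewer than $\lambda$ consecutive periods. By Observation~\ref{obs:offset}, there are no conflicts between blocks. A temporal matching has at most $\lambda\mu$ time edges in a block, so Lemma~\ref{lem:k} solves each block optimally within the stated time. For some $i$, at most a $1/\lambda$ fraction of an optimal solution is deleted. We return the best of the $\lambda$ solutions.
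\end{proof}

\section{Conclusion}

We have shown that, under standard assumptions, the window length $\Delta$ can be removed neither from exact algorithms for \TM{} parameterized by the vertex cover number nor from kernels for the solution size. Under SETH, we have also determined the exponent with which it enters the running time. Two questions remain.
\begin{enumerate}
\item For fixed $\Delta$, the optimal base for the parameter $\nu$ lies between $\Delta^2$ and $O(\Delta^2)$ under SETH. What is its exact value? In particular, can the case $\Delta=2$ be solved in $4^\nu\poly$ time?
\item Our hard instances have a vertex of high degree. Is the problem fixed-parameter tractable for the parameter $n$ when the underlying graph is a path and $\Delta$ is part of the input?
\end{enumerate}

\end{document}
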